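# Odd Miller–Morita–Mumford classes beyond the handlebody group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giansiracusa and Tillmann proved that the odd Miller–Morita–Mumford classes vanish integrally on the handlebody group. They asked whether the same holds on the larger Lagrangian mapping class group. We answer this in every degree: $\kappa_1$ and $\kappa_3$ vanish, and every other odd class is nonzero in large genus. At primes $p>2i+1$ we determine the exact order of $\kappa_{2i-1}$. The main tool is a Madsen–Weiss theorem for the Lagrangian mapping class group, with integer coefficients.

## 1. Introduction

Let $\Gamma_g$ be the mapping class group of a closed oriented surface $\Sigma_g$, $g\ge2$, and let $\kappa_k\in H^{2k}(\Gamma_g;\mathbb Z)$ be the Miller–Morita–Mumford classes. Let $\mathcal H_g$ be the handlebody group and $\mathcal I_g$ the Torelli group. The *Lagrangian mapping class group* $\mathcal L_g=\mathcal H_g\mathcal I_g$ is the stabiliser of a Lagrangian summand of $H_1(\Sigma_g;\mathbb Z)$.

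### Previous results

Giansiracusa and Tillmann [GT, Theorem A] proved that every $\kappa_{2i-1}$ vanishes in $H^*(\mathcal H_g;\mathbb Z)$. They asked [GT, Remark 1.1] whether this extends to $\mathcal I_g$ and $\mathcal L_g$. The best related results I know are the following.

- The odd classes vanish rationally on $\mathcal I_g$ (Morita, Mumford), and on $\mathcal L_g$ for large $g$ (Sakasai [S, Theorem 7.3]). Sakasai also computed $H_1(\mathcal L_g)$ and gave a lower bound for $H_2(\mathcal L_g)$.
- Pappas [P] and Madsen [M] proved integral Riemann–Roch formulas, and Madsen disproved the naive formula conjectured by Akita. Such formulas bound the order of $\kappa_{2i-1}$ on $\mathcal L_g$ from above, but not from below.
- The stable homology of $\Gamma_g$ is given by Madsen and Weiss [MW], and that of $\mathcal H_g$ was announced by Hatcher (see [GT]). The stable rational cohomology of $\mathcal I_g$ is known by Kupers–Randal-Williams [KR] and Gaifullin [G].

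I know of no earlier example of a nonzero odd class on $\mathcal L_g$, and no earlier determination of its stable homology.

### New results

Let $B_{2i}$ be the Bernoulli numbers, and put
$$m(r)=\prod_{p\text{ prime}}p^{\lfloor r/(p-1)\rfloor},\qquad A_i=m(2i)\frac{|B_{2i}|}{(2i)!},\qquad a_i=\text{numerator of }\frac{|B_{2i}|}{(2i)!}.$$
The number $A_i$ is an integer (§4). Hence $A_i/a_i$ is an integer dividing $m(2i)$, and its prime factors are at most $2i+1$.

| class | $\kappa_1$ | $\kappa_3$ | $\kappa_5$ | $\kappa_7$ | $\kappa_9$ | $\kappa_{11}$ | $\kappa_{13}$ |
|---|---|---|---|---|---|---|---|
| $a_i$ | 1 | 1 | 1 | 1 | 1 | 691 | 1 |
| $A_i$ | 1 | 1 | 2 | 3 | 10 | 1382 | 420 |

**Theorem 1.** *Let $o(i,g)$ be the order of $\kappa_{2i-1}$ in $H^{4i-2}(\mathcal L_g;\mathbb Z)$.*

*(a) For every $g\ge2$, $o(i,g)$ divides $A_i$.*

*(b) For each $i$ and all sufficiently large $g$, $a_i$ divides $o(i,g)$. For $i=3,4,5,7$ and large $g$, $o(i,g)$ is divisible by $2,3,5,7$ respectively.*

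*(c) The classes $\kappa_1$ and $\kappa_3$ vanish on $\mathcal L_g$ for all $g\ge2$. For every $i\ge3$, $\kappa_{2i-1}$ is nonzero on $\mathcal L_g$ for all sufficiently large $g$.*

So in large genus $\kappa_5$ has order exactly 2 and $\kappa_7$ has order exactly 3. For $p>2i+1$, the $p$-part of $o(i,g)$ is exactly that of the numerator of $B_{2i}$. By Kummer's criterion, the theorem of [GT] extends $p$-locally to $\mathcal L_g$ for $\kappa_1,\kappa_3,\dots,\kappa_{p-4}$ and all $g$ if and only if the odd prime $p$ is regular.

Part (a) uses known integrality methods. Parts (b) and (c) rest on the next theorem.

A *symplectic lattice* is a finitely generated free abelian group with a unimodular alternating form. Let $\mathcal W$ be Giffen's category of symplectic lattices, as used by Charney and Lee [CL]. A morphism $V\to V'$ is a pair $(J,\varphi)$, where $J\subset V$ is an isotropic summand and $\varphi:J^\perp/J\to V'$ is an isometric isomorphism.

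Write $\Gamma_{g,1}$ and $\mathcal L_{g,1}$ for the groups of a surface with one boundary component, and $\Gamma_\infty$, $\mathcal L_\infty$ for their unions.

**Theorem 2.** *There is a map*
$$\omega:B\Gamma_\infty^+\longrightarrow B\mathrm{Sp}_\infty(\mathbb Z)^+\longrightarrow|\mathcal W|$$
*such that $B\mathcal L_\infty\to B\Gamma_\infty^+$ lifts to an integral homology equivalence $B\mathcal L_\infty\to\operatorname{hofib}(\omega)$.*

**Corollary 3.** $H^*(\mathcal L_\infty;\mathbb Q)\cong\mathbb Q[\kappa_2,\kappa_4,\dots]\otimes\Lambda[z_5,z_9,z_{13},\dots]$, *where $\deg z_j=j$.*

**What is not proved.** The genus in Theorem 1(b) is not effective. For $i\ge5$ I do not determine the whole order at primes $p\le2i+1$. For the Torelli group only the upper bound (a) follows, so that half of the question in [GT] is settled here only for $\kappa_1$ and $\kappa_3$.

Homology is integral unless stated otherwise.

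## 2. A lemma on configuration spaces

The following is a variant of the degree bound for configuration spaces in [CEF].

Let $\Sigma$ be an oriented surface, and let $I_1,\dots,I_N$ be disjoint open arcs in $\partial\Sigma$. For each $j$, let $Y_j\to\operatorname{int}\Sigma\cup I_j$ be a smooth fibre bundle with connected total space and a base point $o_j$ over $I_j$. Let $Z\subset\prod_jY_j$ consist of the tuples whose images in $\Sigma$ are distinct. Replacing the $j$-th coordinate by $o_j$ defines commuting idempotent maps $r_j:Z\to Z$.

**Lemma 4.** *If $N>2q$, then $R=\prod_{j=1}^N(1-r_{j*})$ is zero on $H_q(Z)$.*

*Proof.* We prove a more general statement. Allow finitely many extra factors, which are arbitrary smooth bundles over $\operatorname{int}\Sigma$ and carry no base point or operator. Require distinct images only for those pairs of indices that are edges of a given simple graph. We induct on the number of edges, for all $N$ and $q$ at once.

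With no edges, $Z$ is a product. The image of $R$ is then the reduced homology of $Y_1\wedge\dots\wedge Y_N\wedge Y_+$, where $Y$ is the product of the extra factors. This vanishes in degrees below $N$.

Otherwise choose an edge $\{a,b\}$, and let $Z'$ be the space obtained by deleting it. The complement $Z''=Z'\setminus Z$ is a closed co-oriented submanifold of codimension 2. It is the space for the contracted graph, with $Y_a$ and $Y_b$ replaced by one extra factor $Y_a\times_\Sigma Y_b$. The Thom isomorphism gives an exact sequence
$$H_{q-1}(Z'')\xrightarrow{\ \partial\ }H_q(Z)\longrightarrow H_q(Z').$$
The second map commutes with all $r_j$. The first commutes with $r_j$ for $j\ne a,b$, because the Thom class is pulled back through the coordinates $a,b$.

Let $R''$ be the product of the $1-r_{j*}$ with $j\ne a,b$. It has at least $N-2>2(q-1)$ factors, so by induction it vanishes on $H_{q-1}(Z'')$. For $x\in H_q(Z)$, induction also shows that $Rx$ dies in $H_q(Z')$. Thus $Rx=\partial x''$ for some $x''$, and $Rx=R''Rx=\partial R''x''=0$. ∎

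## 3. The stable homology of the Lagrangian mapping class group

### 3.1 Marked surfaces

Let $V_g=H_1(\Sigma_{g,1})$, with symplectic basis $x_1,y_1,\dots,x_g,y_g$. For a symplectic lattice $V$, let $X_g(V)$ be the Borel construction of $\Gamma_{g,1}$ acting on the set $\mathcal W(V_g,V)$. The action is transitive when this set is nonempty, since $\Gamma_{g,1}$ surjects onto $\mathrm{Sp}(V_g)$ and each $(J,\varphi)$ comes from an orthogonal splitting $V_g\cong(J\oplus J^*)\oplus V$.

Stabilise by $(J,\varphi)\mapsto(J\oplus\mathbb Zx_{g+1},\varphi)$, and put $X(V)=\bigcup_gX_g(V)$. Then $X$ is a functor on $\mathcal W$, and $X(0)\simeq B\mathcal L_\infty$.

A *$V$-marked surface* $(S,J,\varphi)$ is a compact connected oriented surface $S$ with one boundary component, together with $(J,\varphi)\in\mathcal W(H_1S,V)$. Let $G(S,J,\varphi)$ be the stabiliser of the marking in the mapping class group $\Gamma(S)$. There is a canonical map
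$$H_*(G(S,J,\varphi))\to H_*(X(V)).$$
It is invariant under two operations:

- orientation-preserving diffeomorphisms of marked surfaces;
- *stabilisation*: enlarge $S$, extend mapping classes by the identity, and replace $J$ by $J\oplus\Lambda$ for any Lagrangian $\Lambda$ of $(H_1S)^\perp$.

Every class in $H_*(X(V))$ comes from a marked surface. A class maps to zero exactly when it dies after some stabilisation.

### 3.2 The key proposition

**Proposition 5.** *$\mathrm{Sp}(V)$ acts trivially on $H_*(X(V))$.*

We write a class as an alternating sum of classes that are visibly fixed by a given transvection. This use of alternating sums is modelled on Scorichenko's argument in functor homology (see [D]).

*Proof.* The transvections $t_v(x)=x+\langle v,x\rangle v$ generate $\mathrm{Sp}(V)$. Fix $v\in V$ and $z\in H_n(X(V))$. Represent $z$ by $\zeta\in H_n(K)$, where $K=G(S,J,\varphi)$. Put $H=H_1S$ and $N=2n+1$, and lift $v$ to $\tilde v\in J^\perp\subset H$.

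**Step 1: adding handles.** Let $\Sigma$ be $S$ with an exterior collar attached. Choose disjoint discs $D_1,\dots,D_N$ inside the collar, and let $\Sigma^\circ$ be the complement of their interiors. Let $P$ be the mapping class group of $\Sigma^\circ$ relative to its whole boundary. Filling in the discs gives a homomorphism $P\to\Gamma(\Sigma)=\Gamma(S)$, written $f\mapsto\bar f$.

Choose an arc $\alpha_j$ in $\Sigma^\circ\setminus S$ from $\partial\Sigma$ to $\partial D_j$, and put
$$h_j(f)=[f(\alpha_j)-\alpha_j]\in H_1(\Sigma)=H.$$
Then $h_j(ff')=h_j(f)+\bar fh_j(f')$. Hence
$$K_N=\{f\in P:\ \bar f\in K,\ h_j(f)\in J\text{ for all }j\}$$
is a subgroup.

Glue a sphere with $N+2$ holes to all $N+1$ boundary circles of $\Sigma^\circ$. The resulting surface $S_1$ has one boundary component, and $H_1S_1=H\oplus V'$ orthogonally. The classes $w_j=[\partial D_j]$ form a basis of a Lagrangian $W\subset V'$. Complete them to a symplectic basis of $V'$ by classes $\ell_j$, with $\langle w_j,\ell_j\rangle=1$. With suitable orientations, $\ell_j$ is represented modulo $W$ by $\alpha_j$ closed up in the holed sphere.

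An element $f\in P$, extended by the identity, fixes $W$ pointwise and satisfies
$$f(\ell_j)\equiv\ell_j+h_j(f)\pmod W,\qquad f(x)=\bar fx-\sum_j\langle\bar fx,h_j(f)\rangle w_j\quad(x\in H).\tag{1}$$
The second formula follows from the first and $\langle fx,f\ell_j\rangle=0$.

By (1), each $f\in K_N$ preserves $J\subset H_1S_1$. It acts on the reduction $J^\perp/J=V\oplus V'$ as $\mathrm{id}\oplus\beta(f)$, where $\beta(f)$ lies in
$$Q=\{u\in\mathrm{Sp}(V'):u|_W=\mathrm{id}\}.$$
This is the additive group of symmetric $N\times N$ integer matrices. It is free abelian on the transvections $t_\gamma$, for $\gamma$ in
$$E=\{w_j\}\cup\{w_j+w_l:j<l\}.$$

**Step 2: compensating for $\beta$.** Take a surface $S_0$ of genus $|E|$ with one boundary component. Choose a symplectic basis $x_\gamma,y_\gamma$ ($\gamma\in E$) of its homology, with the $x_\gamma$ represented by disjoint curves. Dehn twists about these curves define a homomorphism $\rho:Q\to\Gamma(S_0)$ such that $\rho(t_\gamma)$ acts as $t_{x_\gamma}^{-1}$.

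Let $\Lambda\subset V'\oplus H_1S_0$ be spanned by
$$\gamma-x_\gamma\quad(\gamma\in E),\qquad \ell_j'=\ell_j+\sum_{\gamma\in E}\langle\gamma,\ell_j\rangle y_\gamma\quad(1\le j\le N).$$
These vectors are pairwise orthogonal and span a summand of half rank, so $\Lambda$ is Lagrangian. For $u\in\Lambda$ we have $\langle\gamma,u\rangle=\langle x_\gamma,u\rangle$, and therefore
$$(t_\gamma t_{x_\gamma}^{-1})^{\pm1}u=u\pm\langle\gamma,u\rangle(\gamma-x_\gamma)\in\Lambda.$$
Let $S_2=S_1\natural S_0$ be the boundary connected sum. We obtain a homomorphism
$$\Psi:K_N\to G(S_2,J\oplus\Lambda,\varphi),\qquad\Psi(f)=f\cdot\rho(\beta(f)).$$

**Step 3: an alternating relation.** Let $p_j\in P$ push $D_j$ around a loop that avoids the other discs, chosen so that $h_j(p_j)=\tilde v$. This element becomes trivial when $D_j$ is filled in. In particular $\bar p_j=1$, and $h_l(p_j)=0$ for $l\ne j$.

For $T\subset\{1,\dots,N\}$ let $p_T=\prod_{j\in T}p_j$, in increasing order. Regard $K$ as a subgroup of $P$ by extending by the identity, and put $\iota_T(k)=p_Tkp_T^{-1}$. Then $h_j(\iota_Tk)$ equals $\tilde v-k\tilde v\in J$ if $j\in T$, and is zero otherwise. So $\iota_T$ maps $K$ into $K_N$. We claim that
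$$\xi:=\sum_T(-1)^{|T|}(\iota_T)_*\zeta=0\quad\text{in }H_n(K_N).\tag{2}$$

Let $\tilde\Sigma\to\Sigma$ be the connected cover with deck group $H/J$. Since $\partial\Sigma$ is null-homologous, we can fix a lift of the collar. Let $Y_j$ be the oriented frame bundle of $\tilde\Sigma$, restricted over $\operatorname{int}\Sigma\cup I_j$, with base point over the chosen collar. Form $Z$ as in §2.

Let $\mathcal K$ be the group of diffeomorphisms of $\Sigma$ that are the identity near the boundary and whose class lies in $K$. Each has a unique lift to $\tilde\Sigma$ fixing the chosen boundary circle. Thus $\mathcal K$ acts on $Z$, commuting with the $r_j$.

The space $Z$ is homotopy equivalent to its interior. Consider the interior point given by frames at the centres of the $D_j$, lifted to the chosen collar. A diffeomorphism $f$ fixing these frames in $\Sigma$ fixes their lifts exactly when every $h_j(f)$ lies in $J$. So the stabiliser of this point has group of components $K_N$, and its components are contractible [ES]. By isotopy extension, the corresponding component of the Borel construction $Z_{h\mathcal K}$ is a $BK_N$.

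In this model, forgetting the $j$-th coordinate corresponds to filling in $D_j$. This kills $\xi$, because the terms $T$ and $T\cup\{j\}$ cancel. Since $r_j$ factors through the forgetful map, $r_{j*}\xi=0$ for all $j$. Hence $R\xi=\xi$.

On the other hand, $R$ acts on the Serre spectral sequence of $Z_{h\mathcal K}\to B\mathcal K$. By Lemma 4 it is zero on $E^2_{s,q}$ for $q\le n$. So $R$ is nilpotent on $H_n(Z_{h\mathcal K})$, which proves (2).

Let $z_T\in H_n(X(V))$ be represented by $(\Psi\iota_T)_*\zeta$. By stabilisation, $z_\emptyset=z$. Thus (2) gives
$$z=-\sum_{T\ne\emptyset}(-1)^{|T|}z_T.\tag{3}$$

**Step 4: $t_v$ fixes $z_T$ when $T\neq\emptyset$.** By (1), $p_T$ preserves $J$, so it acts on $V\oplus V'$. The group $K$ acts trivially there. Hence $\beta\iota_T$ is trivial, and $\Psi\iota_T(K)$ is supported in $p_T(S)$.

Choose $j\in T$ and put $x=\tilde v+\ell_j'$. By (1), $p_T^{-1}(x)\in\ell_j'+W$. This class is orthogonal to $H$, and it is primitive because $w_j$ pairs with it to 1. It is therefore represented by a simple closed curve $c\subset S_2\setminus S$.

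The Dehn twist $\tau$ about $p_T(c)$ commutes with $\Psi\iota_T(K)$. With the appropriate sign, it acts on homology as $t_x$. The vector $x$ is orthogonal to $J\oplus\Lambda$ and reduces to $v$. So $\tau$ preserves $J\oplus\Lambda$ and carries the marking $t_v\varphi$ to $\varphi$. Diffeomorphism invariance gives $(t_v)_*z_T=z_T$.

By (3), $(t_v)_*z=z$. ∎

### 3.3 Proofs of Theorem 2 and Corollary 3

**Proposition 6.** *Every morphism $V\to V'$ of $\mathcal W$ induces an isomorphism $H_*(X(V))\to H_*(X(V'))$.*

*Proof.* Every object maps to $0$, so it suffices to treat a morphism $f:V\to0$. Fix a surface $S_V$ with one boundary component and $H_1S_V=V$.

A class in $H_*(X(0))$ comes from some $G(S,L)$ with $L$ Lagrangian. Extend by the identity to $G(S\natural S_V,L,\mathrm{id}_V)$. Applying $f_*$ to the resulting class gives a stabilisation of the original one. So $f_*$ is surjective.

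Suppose $f_*z=0$. Represent $z$ by $\zeta\in H_*(G(S,J,\varphi))$, and let $L\supset J$ be the Lagrangian of the composite $f\circ(J,\varphi)$. After stabilising, we may assume that $\zeta$ dies in $H_*(G(S,L))$.

Extending by the identity to $(S\natural S_V,J,\varphi\oplus\mathrm{id})$ gives a class $z'\in H_*(X(V\oplus V))$. We have $(\mathrm{id}\oplus f)_*z'=z$ by stabilisation. We also have $(f\oplus\mathrm{id})_*z'=0$, because the homomorphism representing this class factors through $G(S,L)$. The two morphisms differ by the automorphism of $V\oplus V$ that swaps the summands. Proposition 5 gives $z=0$. ∎

*Proof of Theorem 2.* The space $\operatorname{hocolim}_V\mathcal W(V_g,V)$ is the nerve of a category with an initial object, so it is contractible. Taking Borel constructions and letting $g\to\infty$, we see that the projection $\operatorname{hocolim}_{\mathcal W}X\to B\Gamma_\infty$ is a weak equivalence.

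We use the homology form of Quillen's Theorem B (McDuff–Segal; see [GJ, §IV.5]). It says that if all maps in a diagram of spaces are homology equivalences, then each value maps by a homology equivalence to the homotopy fibre of the projection from the homotopy colimit to the nerve. By Proposition 6, this gives a homology equivalence
$$B\mathcal L_\infty\simeq X(0)\longrightarrow\operatorname{hofib}(B\Gamma_\infty\to|\mathcal W|).$$

The same Borel constructions with $\mathrm{Sp}(V_g)$ in place of $\Gamma_{g,1}$ show that $B\Gamma_\infty\to|\mathcal W|$ factors through $B\mathrm{Sp}_\infty(\mathbb Z)$. On $B\mathrm{Sp}(V_g)$ the map is the inclusion of the automorphisms of $V_g$.

Direct sum makes $|\mathcal W|$ a connected H-space, so its fundamental group is abelian. The maps therefore extend over the plus constructions, which defines $\omega$. Since $B\Gamma_\infty\to B\Gamma_\infty^+$ is acyclic, so is the induced map of homotopy fibres over $|\mathcal W|$. ∎

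*Proof of Corollary 3.* The fibre of $\omega$ is connected and $B\Gamma_\infty^+$ is simply connected, so $|\mathcal W|$ is simply connected. By [CL], $H^*(|\mathcal W|;\mathbb Q)$ is polynomial on two families of classes:

- classes of degrees $2,6,10,\dots$, which restrict to polynomial generators of $H^*(\mathrm{Sp}_\infty(\mathbb Z);\mathbb Q)$;
- classes of degrees $6,10,14,\dots$, which restrict to zero.

By the Riemann–Roch formula (5) below, the first family maps to polynomial generators of $\mathbb Q[\kappa_1,\kappa_3,\dots]$ inside $H^*(\Gamma_\infty;\mathbb Q)=\mathbb Q[\kappa_1,\kappa_2,\dots]$ [MW]. The Koszul model of the homotopy fibre gives the stated ring. ∎

## 4. The upper bound

We use Adams's integrality theorem [A]. There are classes $\theta_r\in H^{2r}(ku;\mathbb Z)$ with rational image $m(r)\,\mathrm{ch}_r$. If $r=s(p-1)+t$ with $0\le t<p-1$, then
$$\theta_r\equiv(\text{unit})\cdot\chi(P^s)\,\theta_t\pmod p.\tag{4}$$
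Here $\chi$ is the antipode of the Steenrod algebra, and $P^s$ means $Sq^{2s}$ when $p=2$.

Let $MT=MTSO(2)$ be the Thom spectrum of minus the tautological line bundle over $\mathbb{CP}^\infty$. It has one cell in each even dimension $\ge-2$. Its cohomology is $\mathbb Z[e]\cdot U$, where $U$ is the Thom class. A surface bundle over $B$ gives a map $\Sigma^\infty B_+\to MT$ that pulls $e^{k+1}U$ back to $\kappa_k$.

The K-theory Thom class $\lambda:MT\to\Sigma^{-2}ku$ has Chern character $Ue/(1-\exp(-e))$. By the family index theorem it pulls back to $1-\mathbb E\in K(B)$; see [M, §3]. Here $\mathbb E$ is the flat symplectic bundle $H^1(\Sigma_g;\mathbb R)$ with a compatible complex structure. Sign and conjugation conventions will not matter.

From now on put
$$k=2i-1,\qquad n=2k,\qquad b=B_{2i}/(2i)!.$$

*Proof of Theorem 1(a).* Since $H^*(MT)$ is torsion-free,
$$\lambda^*\theta_{2i}=m(2i)\,b\,e^{2i}U=\pm A_i\,e^{2i}U.$$
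In particular $A_i$ is an integer.

The space $\Omega^\infty\Sigma^{-2}ku=\mathbb Z\times BU$ also has torsion-free cohomology. So $\theta_{2i}$ induces on it the class $(m(2i)/k!)\,s_k$, where $s_k=k!\,\mathrm{ch}_k$ is the integral Newton class. Computing the pullback of $\theta_{2i}$ in these two ways gives
$$A_i\,\kappa_k=\pm\frac{m(2i)}{k!}\,s_k(\mathbb E)\quad\text{in }H^n(\Gamma_g;\mathbb Z).\tag{5}$$
It suffices to do this over a finite skeleton, since $B\Gamma_g$ has finite type. Formula (5) is the topological counterpart of the one in [P].

Over $B\mathcal L_g$ the invariant Lagrangian is a real form of $\mathbb E$, so $\mathbb E\cong\overline{\mathbb E}$. As $k$ is odd, $2s_k(\mathbb E)=0$ there. By Legendre's formula, $m(2i)/k!$ is an even integer. Hence $A_i\kappa_k=0$ on $\mathcal L_g$. ∎

## 5. The lower bounds

Assume $i\ge2$. By [MW], $B\Gamma_\infty^+\simeq\Omega_0^\infty MT$. By the index theorem, $\Omega^\infty\lambda$ agrees on finite complexes, up to sign and conjugation, with the composite $B\Gamma_\infty^+\to B\mathrm{Sp}_\infty(\mathbb Z)^+\to BU$.

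### 5.1 A detection lemma

Write $\mathrm{KSp}_j=\pi_jB\mathrm{Sp}_\infty(\mathbb Z)^+$. These groups are finitely generated. We need the following known fact.

**(K)** *Suppose $p$ is odd, or $p=2$ and $n=10$. Then $\mathrm{KSp}_{n-1}$ has no $p$-torsion, and $\mathrm{KSp}_n\otimes\mathbb Z_p\to\pi_n(BU)\otimes\mathbb Z_p$ is onto with finite kernel.*

For odd $p$, see [FGV, §1.1–1.2]. For $p=2$, one may replace $\mathbb Z$ by $\mathbb Z[1/2]$, by the solution of the Berrick–Karoubi conjecture in [C+]. The 2-completed groups in degrees 9 and 10 are then $0$ and $\mathbb Z_2$ [BK, Theorem B]. By [BK, Theorem A], $B\mathrm{Sp}(\mathbb Z[1/2])^+$ is 2-adically the homotopy pullback of $BU$ and $B\mathrm{Sp}(\mathbb F_3)^+$ over $B\mathrm{Sp}(\mathbb C)$. Since $\pi_{10}B\mathrm{Sp}(\mathbb C)=0$, surjectivity follows.

By universal coefficients, (K) implies
$$\pi_n(B\mathrm{Sp}_\infty(\mathbb Z)^+;\mathbb Z/p^\infty)\xrightarrow{\ \cong\ }\pi_n(BU;\mathbb Z/p^\infty).\tag{6}$$

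For $\alpha\in\pi_{n-1}(MT)$, let $C=MT\cup_\alpha D^n$. This spectrum has only even cells. So $\lambda$ extends to a map $\tilde\lambda:C\to\Sigma^{-2}ku$, and $e^{2i}U$ extends to a class $\tilde\kappa\in H^n(C)$. Let $\varepsilon\in H^n(C)$ be the class of the new cell. The degree $n$ component of $\mathrm{ch}\,\tilde\lambda$ has the form
$$b\,(\tilde\kappa+c\,\varepsilon),\qquad c\in\mathbb Q.\tag{7}$$

**Lemma 7.** *For $(p,n)$ as in (K) and all large $g$, the $p$-part of the denominator of $c$ divides $o(i,g)$.*

*Proof.* Since $\pi_n(C)\otimes\mathbb Q=H_n(C;\mathbb Q)$, there is $w\in\pi_n(C)$ with $\langle\varepsilon,w\rangle=q>0$ and $\langle\tilde\kappa,w\rangle=-cq$. By (7), $\tilde\lambda\circ w=0$, because the Chern character is injective on $\pi_n(\Sigma^{-2}ku)=\mathbb Z$.

The composite of $w$ with the collapse $C\to S^n$ has degree $q$. Passing to fibres gives a map
$$z:S^{n-1}\cup_qD^n\to MT$$
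whose composite into $C$ is the pinch map followed by $w$. Thus $\lambda z=0$, and $e^{2i}U$ takes the value $-cq\in\mathbb Z/q$ on $z$.

Regard $z$ as an element of $\pi_n(B\Gamma_\infty^+;\mathbb Q/\mathbb Z)$. Then $\kappa_k$ takes the value $-c$ on it, and its image in $\pi_n(BU;\mathbb Q/\mathbb Z)$ is zero. By (6), its $p$-primary part dies in $B\mathrm{Sp}_\infty(\mathbb Z)^+$, hence in $|\mathcal W|$. So this part lifts to $\operatorname{hofib}(\omega)$.

By Theorem 2, the Hurewicz image of the lift is a class in $H_n(\mathcal L_\infty;\mathbb Z/p^\infty)$. The value of $\kappa_k$ on it is the $p$-primary part of $-c\in\mathbb Q/\mathbb Z$. This class comes from $\mathcal L_{g,1}$ for all large $g$. Capping the boundary gives a class on $\mathcal L_g$ with the same value, and $o(i,g)$ annihilates that value. ∎

### 5.2 Proof of Theorem 1(b)

First take $\alpha=0$, so that $C=MT\vee S^n$. Let $\tilde\kappa$ vanish on $S^n$, and let $\tilde\lambda$ be a generator there. Then $c=\pm1/b$ has denominator $a_i$, which is odd. Lemma 7 shows that $a_i$ divides $o(i,g)$ for large $g$.

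Now let $(i,p)$ be one of $(3,2),(4,3),(5,5),(7,7)$. In each case $p$ divides $A_i$. It suffices to find $\alpha$ with
$$\tilde\lambda^*\theta_{2i}\not\equiv0\pmod p.\tag{8}$$
Indeed, this integral class equals $\pm A_i(\tilde\kappa+c\varepsilon)$. So (8) makes $A_ic$ an integer prime to $p$, and then $p$ divides the denominator of $c$.

Write $MT^{(d)}$ for the $d$-skeleton. The total Steenrod power on $MT$ is
$$P(e^jU)=e^j(1+e^{p-1})^{j-1}U.$$
The facts about stable stems used below are in [T].

**The case $(3,2)$.** On cohomology concentrated in even degrees, $\chi(Sq^{12})=Sq^8Sq^4$. By (4) we need $Sq^8Sq^4U=Sq^8(e^2U)$ to be nonzero in $C$.

Since $Sq^2(eU)=0$, the attaching map of the 2-cell of $MT$ projects trivially to the 0-cell. It therefore factors through the bottom cell, by an element of $\pi_3^s$. Let $\sigma$ be the 2-primary Hopf map in $\pi_7^s$. Because $\pi_3^s\cdot\sigma=0$, the map $\sigma:S^9\to S^2$ lifts to $\alpha\in\pi_9(MT^{(2)})$.

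The subcomplex $MT^{(2)}\cup_\alpha D^{10}$ of $C$ collapses onto $S^2\cup_\sigma D^{10}$, where $Sq^8$ is nonzero. This proves (8).

**The case $(4,3)$.** Here $\chi(P^4)=P^3P^1$, so we need $P^3P^1U\ne0$ in $C$. Localise at 3. Orientation reversal splits off a summand $M$ of $MT$ whose cohomology is spanned by the classes $e^{2j}U$.

Let $\ell$ be the Adams summand of $ku$. In degrees at most 16, $H^*(\ell;\mathbb F_3)=\mathcal A/\mathcal A(Q_0,Q_1)$ has basis
$$1,\ P^1,\ P^2,\ P^3,\ P^4,\ P^3P^1.$$
The map $M\to\Sigma^{-2}\ell$ induced by $\lambda$ sends $P^j$ to $(-1)^je^{2j}U$. So on mod 3 cohomology it is surjective, it is bijective below degree 14, and it has one-dimensional kernel in degree 14.

Its cofibre is therefore 13-connected, with one-dimensional $H^{14}(-;\mathbb F_3)$. The Hurewicz theorem supplies $\alpha\in\pi_{13}(M)$ and an extension $M\cup_\alpha D^{14}\to\Sigma^{-2}\ell$ that is bijective on $H^{14}(-;\mathbb F_3)$. Hence $P^3P^1U\ne0$ on $M\cup_\alpha D^{14}$, which is a summand of $C_{(3)}$. The group $\pi_{13}(MT)$ is finite, so $\alpha$ is defined before localising. This proves (8).

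**The cases $i=p\in\{5,7\}$.** These are degrees in which Madsen [M] found Akita's conjecture to fail. We have $2p=2(p-1)+2$, $\tilde\lambda^*\theta_2=e^2U$ and $\chi(P^2)=\tfrac12P^1P^1$. So we need $P^1P^1(e^2U)=P^1(e^{p+1}U)$ to be nonzero in $C$.

Let $\alpha_1:S^{4p-3}\to S^{2p}$ be the element of order $p$ detected by $P^1$. The obstruction to lifting it to $MT^{(2p)}$ lies in $\pi_{4p-4}(MT^{(2p-2)})$. This group is built from positive even stems of degree at most $4p-2$. Such stems have no $p$-torsion below degree $2p(p-1)-2$, so a lift $\alpha$ exists.

The subcomplex $MT^{(2p)}\cup_\alpha D^{4p-2}$ of $C$ collapses onto the cone of $\alpha_1$. This proves (8). ∎

### 5.3 Proof of Theorem 1(c)

We have $A_1=A_2=1$, and part (b) covers $i=3,4,5,7$. It remains to show that $a_i>1$ for $i=6$ and for $i\ge8$.

Let $n_i$ be the numerator of $|B_{2i}|/2i$, so that $a_i=n_i/\gcd(n_i,k!)$. By the von Staudt–Clausen theorem and Kummer's congruences, every prime factor of $n_i$ is irregular. The only irregular prime below 59 is 37, and it divides $n_i$ only when $2i\equiv32\pmod{36}$. Hence $a_i=n_i$ for $i\le29$. Now $n_6=691$, $n_8=3617$, and $n_i\ge|B_{2i}|/2i>1$ for $i\ge9$. This settles $i\le29$.

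Let $i\ge30$, so that $k\ge59$, and suppose $a_i=1$. Then
$$d=\frac{(2i)!}{|B_{2i}|}=\frac{(2\pi)^{k+1}}{2\zeta(2i)}$$
is an integer smaller than $(2\pi)^{k+1}$. No prime $p\le13$ divides $n_i$, so for these primes Legendre's formula gives
$$v_p(d)\ge v_p(k!)\ge\frac{k}{p-1}-\log_p(k+1).$$
Since $\prod_{p\le13}p^{1/(p-1)}>11$, we get $d>11^k/(k+1)^6$. For $k\ge59$ this exceeds $(2\pi)^{k+1}$, a contradiction. ∎

## References

- [A] J. F. Adams, *On Chern characters and the structure of the unitary group*, Proc. Cambridge Philos. Soc. 57 (1961).
- [BK] A. J. Berrick, M. Karoubi, *Hermitian K-theory of the integers*, arXiv:math/0509404.
- [C+] B. Calmès et al., *Hermitian K-theory for stable ∞-categories III*, arXiv:2009.07225.
- [CL] R. Charney, R. Lee, *Cohomology of the Satake compactification*, Topology 22 (1983). See also J. Chen, E. Looijenga, arXiv:1508.05599 and 1508.05600.
- [CEF] T. Church, J. Ellenberg, B. Farb, *FI-modules and stability for representations of symmetric groups*, Duke Math. J. 164 (2015).
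- [D] A. Djament, *Sur l'homologie des groupes unitaires à coefficients polynomiaux*, J. K-Theory 10 (2012).
- [ES] C. Earle, A. Schatz, *Teichmüller theory for surfaces with boundary*, J. Differential Geom. 4 (1970).
- [FGV] T. Feng, S. Galatius, A. Venkatesh, *The Galois action on symplectic K-theory*, arXiv:2007.15078.
- [G] A. Gaifullin, *Finite generation, algebraicity, and representation stability for homology of Torelli groups*, arXiv:2606.13517.
- [GJ] P. Goerss, J. F. Jardine, *Simplicial Homotopy Theory*, Birkhäuser, 1999.
- [GT] J. Giansiracusa, U. Tillmann, *Vanishing of universal characteristic classes for handlebody groups and boundary bundles*, arXiv, 2009 (version of February 2011).
- [KR] A. Kupers, O. Randal-Williams, *On the cohomology of Torelli groups*, arXiv:1901.01862.
- [M] I. Madsen, *An integral Riemann–Roch theorem for surface bundles*, arXiv:0901.4240.
- [MW] I. Madsen, M. Weiss, *The stable moduli space of Riemann surfaces: Mumford's conjecture*, Ann. of Math. 165 (2007).
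- [P] G. Pappas, *Integral Grothendieck–Riemann–Roch theorem*, arXiv:math/0703305.
- [S] T. Sakasai, *Lagrangian mapping class groups from a group homological point of view*, arXiv:0910.5262.
- [T] H. Toda, *Composition Methods in Homotopy Groups of Spheres*, Princeton, 1962.
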